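\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{comment}[theorem]{Comment}

\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\supp}{\operatorname{supp}}
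\newcommand{\step}[1]{\smallskip\noindent\underline{$\vartriangleright$\textsf{#1}}}

\begin{document}

\title[Stability for Schr\"odinger--Poisson without normal forms]{Exponential stability for the Schr\"odinger--Poisson equation without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier, Camps, Gr\'ebert and Wang showed that most Gevrey solutions of size $\eps$ of the Schr\"odinger--Poisson equation on the circle are stable up to times $\exp\big(\alpha\frac{|\log\eps|^2}{\log|\log\eps|}\big)$. We give a short, self-contained proof of their theorem, with the same initial data, the same time and the same estimates. It uses no normal form. We freeze the frequencies at their initial values and integrate by parts in time in the equation for each action. Reversibility rules out the terms that do not oscillate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
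\tableofcontents

\section{Introduction}

The stability of small solutions of a Hamiltonian PDE on a compact domain is usually obtained from a Birkhoff normal form, after external parameters have made the linear frequencies non-resonant (see for instance \cite{BG06}). When there is no such parameter, one can use the dependence of the frequencies on the amplitude and select the initial data instead. This was done for the nonlinear Schr\"odinger equation by Kuksin--P\"oschel \cite{KP96} and Bourgain \cite{Bou00}, and then by Bernier--Faou--Gr\'ebert \cite{BFG20}, who introduced rational normal forms.

With a quantitative version of the latter tool, Bernier--Camps--Gr\'ebert--Wang \cite{BCGW} reached the time scale put forward by Bourgain in \cite{Bou04} for the Schr\"odinger--Poisson equation on $\mathbb T=\mathbb R/2\pi\Z$,
\begin{equation}\tag{NLSP}\label{sp}
\mi\partial_tz-\Delta z+Wz=0,\qquad -\Delta W=|z|^2-\frac1{2\pi}\int_{\mathbb T}|z|^2\,\md x,
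\end{equation}
where $W$ has zero mean. Our aim is to show that their theorem follows from one elementary recursion.

For the Fourier coefficients of $z=\sum_{a\in\Z}z_ae^{\mi ax}$, the equation reads
\begin{equation}\label{eq:fourier}
\dot z_a=\mi a^2z_a+\mi\sum_{\substack{b+c-d=a\\ c\neq a}}\frac{z_bz_c\overline{z_d}}{(a-c)^2},\qquad a\in\Z.
\end{equation}
We fix $\sigma>0$ and $\theta\in(0,1)$, and work in the Gevrey algebra
\[
\cG=\Big\{z\in\mathbb C^\Z\ \Big|\ \|z\|_\sigma:=2\sum_{a\in\Z}w_a|z_a|<\infty\Big\},\qquad w_a=e^{\sigma|a|^\theta}.
\]
A solution is a continuous $\cG$-valued function of time whose coefficients satisfy \eqref{eq:fourier}.

\subsection{Main result}
For small $\eps>0$, put $\lambda=\log\eps^{-1}$ and
\begin{equation}\label{eq:param}
r_\eps=\frac{\min(\sigma,1)\theta(1-\theta)}{1500}\,\frac{\lambda}{\log\lambda},\qquad r=\lfloor 3r_\eps\rfloor,\qquad N=\lambda^{2/\theta},\qquad L=6rN^2.
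\end{equation}
Let $\cM$ be the set of finitely supported $k\in\Z^\Z$ with $\sum_ak_a=\sum_aak_a=0$. For $k\in\cM$ we write
\[
|k|=\sum_a|k_a|,\qquad \Delta_k=\sum_aa^2k_a,\qquad A_b(k)=\sum_{a\ne b}\frac{k_a}{(a-b)^2},
\]
and $\omega^L_k(z)=\sum_{|b|\le L}A_b(k)|z_b|^2$. The resonances to be avoided and the good initial data are
\begin{align*}
\cN_\eps&=\big\{k\in\cM\setminus\{0\}\ \big|\ \Delta_k=0,\ |k|\le 6r,\ \supp k\subset[-L,L]\big\},\\
\Theta_\eps&=\big\{z\in\cG\ \big|\ |\omega^L_k(z)|>10\,\eps^{5/2}\ \text{ for all }k\in\cN_\eps\big\}.
\end{align*}
This is exactly the set $\Theta_\eps$ of \cite[Section 7]{BCGW}.\footnote{The divisors are labelled there by multi-indices $(\delta_\beta,a_\beta)_\beta\in(\{\pm1\}\times\Z)^{2m}$. They depend only on the vector $k_a=\sum_{a_\beta=a}\delta_\beta$, which vanishes precisely when the multi-index is integrable. Our integer $r$ is the order denoted by $r_\eps$ in that section.}

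\begin{theorem}[{\cite[Theorem 1.1]{BCGW}}]\label{thm:main}
There is $\eps_*=\eps_*(\sigma,\theta)>0$ with the following property. Let $0<\eps<\eps_*$, let $T_\eps=\eps^{-r_\eps}$, and let $z^{(0)}\in\Theta_\eps$ satisfy $\|z^{(0)}\|_\sigma\le\eps$. Then \eqref{sp} has a unique solution $z\in C([-T_\eps,T_\eps];\cG)$ with $z(0)=z^{(0)}$, and on this interval
\[
\|z(t)\|_\sigma\le2\|z^{(0)}\|_\sigma,\qquad \sum_{a\in\Z}e^{\sigma|a|^\theta}\big||z_a(t)|^2-|z^{(0)}_a|^2\big|^{\frac12}\le\|z^{(0)}\|_\sigma^{\frac32}.
\]
\end{theorem}

\begin{comment}
The proof controls each action separately, see \eqref{eq:pointwise}, and gives $11\|z^{(0)}\|_\sigma^{13/8}$ on the right of the second inequality. On the other hand, it relies on the reversibility of \eqref{sp}, and it does not provide the normal forms of \cite{BCGW}.
\end{comment}

The next three statements, also from \cite{BCGW}, say that $\Theta_\eps$ is large. They play no role in the proof of Theorem~\ref{thm:main}. We recall their proofs, which are standard, for completeness. Let $M=\lambda^{1+4/\theta}$, let $\Pi_M$ be the projection on the modes $|a|\le M$, and let $\mathbb B_M(0,\eps)$ be the open ball of radius $\eps$ in $\Pi_M\cG$.

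\begin{proposition}\label{prop:geom}
For small $\eps$, the set $\Theta_\eps$ is open in $\cG$, and whether $z$ belongs to it depends only on $(|z_a|)_{|a|\le M}$.
\end{proposition}

\begin{proposition}\label{prop:meas}
For small $\eps$, the Lebesgue measure on $\Pi_M\cG$ satisfies
\[
\meas\big(\mathbb B_M(0,\eps)\setminus\Theta_\eps\big)\le\eps^{1/6}\meas\big(\mathbb B_M(0,\eps)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:proba}
Let $Y_a$, $a\in\Z$, be independent random variables, with $Y_a$ uniform on $(0,\langle a\rangle^{-2}w_a^{-1})$. If $\eps_0$ is small, then with probability at least $1-\eps_0^{1/12}$ one has $\eps Y/\|Y\|_\sigma\in\Theta_\eps$ for every $\eps\in(0,\eps_0]$.
\end{proposition}

\subsection{Related results}
With external parameters, super-polynomial stability times in analytic or Gevrey classes are proved in \cite{FG13,BMP20}, and the sharpness of such times is studied by Yu--Li \cite{YL26}. Without parameters, Liu--Xiang \cite{LX23} obtained times $\exp(|\log\eps|^{1+\beta})$, $\beta<1$, for the nonlinear Schr\"odinger equation, by rational normal forms. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BCGW}. It combines a resonant normal form, a separate analysis of the high modes, and a rational normal form for the low modes.

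Our ingredients have the following sources. Expanding around the initial actions is Bourgain's idea \cite{Bou00}. It was developed by Bernier--Camps \cite{BC24}, who suggested that recentred polynomials could probably replace the rational fractions of \cite{BCGW}. Both works proceed by canonical transformations.

The direct construction of approximate first integrals goes back to Whittaker and Cherry. That a parity argument makes it consistent for reversible systems is classical \cite{DGGS75,Gio88}. Faou--Gr\'ebert \cite{FG10} used this for reversible PDEs with non-resonant linear frequencies; in method, theirs is the closest work to ours. Iterated integration by parts in time is also familiar from \cite{BIT11,GKO13}.

Our envelopes are discrete majorizing kernels in the sense of \cite{LS97,B03}, fitted to the initial datum like the frequency envelopes of \cite{Tao01}. The gain from three large indices is standard, see \cite{FG13}, and Lemma~\ref{lem:three} is a variant of \cite[Lemma 2.1]{BCGW}. Lemma~\ref{lem:twist} is essentially \cite[Lemma 5.11]{BFG20}. None of these results is assumed below.

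Our contribution is to notice that these ideas can be applied in the original variables and to all modes at once. The estimate \eqref{eq:contract} then replaces both normal forms, and a pair of envelopes replaces the reduction to finite dimension.

\subsection{Proof strategy and paper outline}
Let $h^8$ be the size of the initial datum. In Section~\ref{sec:setting} we add the rescaled variations $y_a$ of the actions to the unknowns. The vector field then splits into a rotation with constant frequencies, a frequency drift $\cB$ of size $h^{21}$, and a non-resonant part $\cC$ of size $h^{11}$.

We write $y_\ell(t)$ as the integral of its derivative and integrate by parts repeatedly. Each step divides a monomial by its frequency and applies $\cB+\cC$. In Section~\ref{sec:div} we see that this frequency is at least $1/2$ for non-resonant monomials and at least $h^{20}$ for the resonant ones labelled by $\cN_\eps$. The other monomials are absent by reversibility, or negligible because they contain three high modes.

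The part $\cC$ is much larger than the small divisors, but \emph{it maps a resonant monomial to non-resonant ones}. Between two small divisors there is therefore a factor $\cB$ or at least two factors $\cC$, and both $h^{21}$ and $h^{11}h^{11}$ are small compared with $h^{20}$. In Section~\ref{sec:actions} this gives a gain of almost $h\le\eps^{1/8}$ per step. The definition of $\Theta_\eps$ allows about $3r$ steps, while $T_\eps$ is about $\eps^{-r/3}$. Since $3/8>1/3$, the theorem follows in Section~\ref{sec:proof}.

\subsection{Notations}
We set $\langle a\rangle=\max(1,|a|)$. The canonical basis of sequences is $(e_a)$, and $*$ between two sequences is the convolution on $\Z$. Products, quotients and inequalities of sequences are taken term by term.

As $\eps\to0$ we have $r\to\infty$, $r=o(\lambda)$ and $L^\theta\ge N^\theta=\lambda^2$. We can thus choose $\eps_*\le 10^{-24}$ so that, for $\eps<\eps_*$,
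\begin{equation}\label{eq:small}
\begin{gathered}
17\le r\le\lambda/6,\qquad 1920\,r\eps^{1/8}\le\eps^{3/25}\le\tfrac12,\\
6re^{-2\sigma L^\theta}\le\eps^{1/2},\qquad T_\eps\le K:=e^{\sigma(1-\theta)N^\theta}.
\end{gathered}
\end{equation}
Until the end of Section~\ref{sec:dyn}, we fix $\eps<\eps_*$ and $z^{(0)}$ as in Theorem~\ref{thm:main}. We may assume $z^{(0)}\neq0$, and we set
\[
\eta=\|z^{(0)}\|_\sigma,\qquad h=\eta^{1/8}\le\eps^{1/8}\le10^{-3},\qquad \zeta(t)=z(t)/\eta .
\]

\section{Functional setting and polynomials}\label{sec:setting}

\subsection{Envelopes}

\begin{definition}
An \emph{envelope} is an even sequence $v\in[0,\infty)^\Z$ such that $\sum_av_a\le4$ and $v*v\le8v$.
\end{definition}

Any envelope satisfies
\begin{equation}\label{eq:env}
\sum_cv_c^2\le16,\qquad \sum_{b+c-d=a}v_bv_cv_d=(v*v*v)_a\le64\,v_a.
\end{equation}
We need an envelope above the initial datum which remains an envelope when its high modes are multiplied by $K$. Let
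\[
\kappa_a=e^{\sigma(1-\theta)\min(|a|,N)^\theta},
\]
so that $1\le\kappa_a\le K$, and $\kappa_a=K$ for $|a|>N$. The following elementary fact is checked in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:weights}
Each of the sequences $p=\kappa$ and $p=w/\kappa$ satisfies $1\le p_{a+b}\le p_ap_b$ for all $a,b\in\Z$.
\end{lemma}

\begin{lemma}[Two envelopes]\label{lem:env}
There are envelopes $u$ and $U$ such that
\[
U=\kappa u,\qquad |\zeta_a(0)|\le\tfrac12u_a\quad(a\in\Z),\qquad \sum_aw_au_a\le4 .
\]
\end{lemma}

\begin{proof}
Let $p=w/\kappa$ and $V_a=2\kappa_a(|\zeta_a(0)|+|\zeta_{-a}(0)|)$. Since $\|\zeta(0)\|_\sigma=1$, we have $\sum_ap_aV_a=2$. Define
\[
U^{(0)}=0,\qquad U^{(n+1)}=V+\tfrac18\,U^{(n)}*U^{(n)}.
\]
These sequences are even and nondecreasing in $n$. By Lemma~\ref{lem:weights} and induction, $\sum_ap_aU^{(n)}_a\le2+\frac18 4^2=4$. By monotone convergence, their limit satisfies $U=V+\frac18U*U$ and $\sum_ap_aU_a\le4$. So $U$ is an envelope, and $U\ge V$.

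Set $u=U/\kappa$. The two stated bounds follow. Finally $\kappa_{b+c}\le\kappa_b\kappa_c$ gives $u*u\le(U*U)/\kappa\le8u$, so $u$ is an envelope too.
\end{proof}

From now on $u$ and $U$ denote these two sequences.

\subsection{The recentred equation}
Let
\[
y_a(t)=h^{-5}\big(|\zeta_a(t)|^2-|\zeta_a(0)|^2\big),\qquad \Omega_a=a^2+\sum_{c\ne a}\frac{|z^{(0)}_c|^2}{(a-c)^2}.
\]
In \eqref{eq:fourier} we separate the terms with $b=a$, for which $d=c$. As $\eta^2=h^{16}$, we find
\begin{equation}\label{eq:system}
\begin{aligned}
\dot\zeta_a&=\mi\Omega_a\zeta_a+\mi h^{21}\sum_{c\ne a}\frac{y_c\zeta_a}{(a-c)^2}+\mi h^{16}P_a,\\
\dot y_a&=\mi h^{11}\big(\overline{\zeta_a}P_a-\zeta_a\overline{P_a}\big),
\end{aligned}
\qquad\text{where}\quad P_a=\sum_{\substack{b+c-d=a\\ b\ne a,\ c\ne a}}\frac{\zeta_b\zeta_c\overline{\zeta_d}}{(a-c)^2}.
\end{equation}
Every term of $P_a$ is non-resonant, since its indices satisfy
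\begin{equation}\label{eq:fourwave}
b^2+c^2-d^2-a^2=-2(a-b)(a-c)\ne0 .
\end{equation}

\begin{lemma}[Local flow]\label{lem:local}
Solutions are unique. If $|\zeta_a(t_0)|\le\frac34u_a$ for all $a$, then the solution exists on $[t_0,t_0+1]$, where it satisfies $|\zeta_a|\le u_a$ and $|\dot y_a|\le128h^{11}u_a^2$ for all $a$.
\end{lemma}

\begin{proof}
The nonlinearity of \eqref{eq:fourier} is locally Lipschitz on $\cG$, because $w_{a+b}\le w_aw_b$. Uniqueness follows from Gr\"onwall's lemma.

Consider the closed set of $\zeta\in C([t_0,t_0+1];\cG)$ such that $|\zeta_a(t)|\le u_a$ for all $a$ and $t$. The Duhamel map of the rescaled equation \eqref{eq:fourier}, whose cubic term carries the factor $h^{16}$, preserves this set by \eqref{eq:env}, since $\frac34+64h^{16}\le1$. As $\sum_aw_au_a\le4$, its Lipschitz constant there is at most $48h^{16}<1$. Its fixed point is the solution. The bound on $\dot y_a$ comes from \eqref{eq:system} and \eqref{eq:env}.
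\end{proof}

\subsection{Polynomials}
We now regard $\zeta_a,\overline{\zeta_a},y_a$ as independent indeterminates. To a monomial $\fm=\prod_a\zeta_a^{\alpha_a}\overline{\zeta_a}^{\beta_a}y_a^{\gamma_a}$ and an envelope $v$ we attach
\[
\deg\fm=\sum_a(\alpha_a+\beta_a+2\gamma_a),\qquad k(\fm)=\alpha-\beta,\qquad |\fm|_v=\prod_av_a^{\alpha_a+\beta_a+2\gamma_a}.
\]
Note that $|k(\fm)|\le\deg\fm$. For a formal series $F=\sum_\fm F_\fm\fm$ with real coefficients, we set $|F|_v=\sum_\fm|F_\fm|\,|\fm|_v$. We denote by $F^*$ the series obtained by exchanging $\zeta_a$ and $\overline{\zeta_a}$ for all $a$. We call $F$ \emph{even} if $F^*=F$ and \emph{odd} if $F^*=-F$.

Let $\cH_m$ be the space of such series whose monomials all satisfy $\deg\fm=2m$ and $k(\fm)\in\cM$. We split $F\in\cH_m$ as $F^\res+F^\nr$, where $F^\res$ collects the monomials with $\Delta_{k(\fm)}=0$.

Define two derivations $\cB$ and $\cC$ by
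\begin{align*}
\cB\zeta_a&=h^{21}\sum_{c\ne a}\frac{y_c\zeta_a}{(a-c)^2}, & \cB\overline{\zeta_a}&=-(\cB\zeta_a)^*, & \cB y_a&=0,\\
\cC\zeta_a&=h^{16}P_a, & \cC\overline{\zeta_a}&=-(\cC\zeta_a)^*, & \cC y_a&=h^{11}\big(\overline{\zeta_a}P_a-\zeta_aP_a^*\big).
\end{align*}
They act on formal series, because a given monomial occurs in $\cB\fm$ or $\cC\fm$ for only finitely many $\fm$. By \eqref{eq:system}, along the solution,
\begin{equation}\label{eq:ddt}
\frac{\md}{\md t}\fm=\mi\,\Omega_{k(\fm)}\fm+\mi(\cB+\cC)\fm,\qquad\text{where}\quad\Omega_k:=\sum_ak_a\Omega_a .
\end{equation}

\begin{lemma}[The two derivations]\label{lem:der}
Let $G\in\cH_m$ with $m\le3r$, let $v$ be an envelope, and set $\Lambda=384r$. Then $\cB G$ and $\cC G$ belong to $\cH_{m+1}$, and:
\begin{itemize}
\item[(i)] if $G$ is even, then $\cB G$ and $\cC G$ are odd;
\item[(ii)] $(\cB G^\nr)^\res=0$ and $(\cC G^\res)^\res=0$;
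\item[(iii)] $|\cB G|_v\le\Lambda h^{21}|G|_v$ and $|\cC G|_v\le\Lambda h^{11}|G|_v$. If $G$ contains no $y$, then $|\cC G|_v\le\Lambda h^{16}|G|_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Both derivations raise the degree by $2$. The first leaves $k(\fm)$ unchanged. The second adds to it a vector $\pm(e_b+e_c-e_d-e_a)\in\cM$, which changes $\Delta_{k(\fm)}$ by \eqref{eq:fourwave}. This proves the first assertion and (ii).

The identities $(\cB F)^*=-\cB(F^*)$ and $(\cC F)^*=-\cC(F^*)$ hold for the indeterminates, hence for all series by the Leibniz rule. This gives (i).

By \eqref{eq:env},
\begin{equation}\label{eq:gen}
|\cB\zeta_a|_v\le16h^{21}v_a,\qquad |\cC\zeta_a|_v\le64h^{16}v_a,\qquad |\cC y_a|_v\le128h^{11}v_a^2,
\end{equation}
and the same bounds hold with $\overline{\zeta_a}$ in place of $\zeta_a$. Since $y_a$ has degree $2$ and $64\deg\fm\le\Lambda$, the Leibniz rule gives (iii) for each monomial of $G$. We then sum over the monomials.
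\end{proof}

\section{Small divisors and high modes}\label{sec:div}

\begin{lemma}[Small divisors]\label{lem:div}
Let $k\in\cM$ with $|k|\le6r$. If $\Delta_k\ne0$, then $|\Omega_k|\ge\frac12$. If $k\in\cN_\eps$, then $|\Omega_k|\ge h^{20}$.
\end{lemma}

\begin{proof}
We have $\Omega_k=\Delta_k+\sum_bA_b(k)|z_b^{(0)}|^2$ with $|A_b(k)|\le6r$. Hence $|\Omega_k-\Delta_k|\le6r\eps^2\le\frac12$. As $\Delta_k$ is an integer, the first claim follows. For $k\in\cN_\eps$, we use $z^{(0)}\in\Theta_\eps$ and \eqref{eq:small}:
\[
|\Omega_k|\ge|\omega_k^L(z^{(0)})|-6r\eps^2e^{-2\sigma L^\theta}\ge9\eps^{5/2}\ge h^{20}.\qedhere
\]
\end{proof}

\begin{lemma}[Three high modes]\label{lem:three}
Let $k\in\cM\setminus\{0\}$ satisfy $|k|\le6r$, $\Delta_k=0$ and $k\notin\cN_\eps$. Then $\sum_{|a|>N}|k_a|\ge3$.
\end{lemma}

\begin{proof}
Write $k=\sum_{j=1}^{|k|}\delta_je_{a_j}$, where $\delta_j$ is the sign of $k_{a_j}$ and $|a_1|\ge|a_2|\ge\cdots$. We have $|k|\ge2$, and $|a_1|>L$ since $k\notin\cN_\eps$. Suppose that $|a_j|\le N$ for all $j\ge3$. From $\sum_aak_a=\sum_aa^2k_a=0$ we get
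\[
|\delta_1a_1+\delta_2a_2|\le6rN\le L,\qquad |\delta_1a_1^2+\delta_2a_2^2|\le6rN^2=L .
\]
If $\delta_1=\delta_2$, then $|a_1|\le a_1^2\le L$. If $\delta_1=-\delta_2$, then $a_1\ne a_2$, and so
\[
2|a_1|\le|a_1-a_2|+|a_1+a_2|\le|a_1-a_2|+|a_1^2-a_2^2|\le2L .
\]
Both cases contradict $|a_1|>L$.
\end{proof}

\section{Almost conservation of the actions}\label{sec:actions}

In this section we assume that the solution exists on $[0,T]$, with $T\le T_\eps$, and that
\begin{equation}\label{eq:boot}
|\zeta_a(t)|\le u_a,\qquad |y_a(t)|\le u_a^2\qquad\text{for all }a\in\Z,\ t\in[0,T].
\end{equation}
A series $F$ with $|F|_u<\infty$ then converges absolutely and uniformly along the solution. Its value $F(t)$ satisfies $|F(t)|\le|F|_u$.

\subsection{The result}

\begin{proposition}\label{prop:apriori}
Under \eqref{eq:boot}, we have $|y_\ell(t)|\le7h^5u_\ell^2$ for all $\ell\in\Z$ and $t\in[0,T]$.
\end{proposition}

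\subsection{Integration by parts}
Let $F\in\cH_m$ with $m\le3r$. Call a monomial $\fm$ of $F$ \emph{removable} if $\Delta_{k(\fm)}\ne0$ or $k(\fm)\in\cN_\eps$, and set
\[
\cS F=\sum_{\fm\text{ removable}}\frac{F_\fm}{\Omega_{k(\fm)}}\,\fm,\qquad F^\hi=\sum_{\fm\text{ not removable}}F_\fm\,\fm .
\]

\begin{lemma}\label{lem:ibp}
Let $F\in\cH_m$ be odd, with $m\le3r$. Then $G=\cS F$ is even and, for every envelope $v$,
\begin{equation}\label{eq:S}
|G^\res|_v\le h^{-20}|F^\res|_v,\qquad |G^\nr|_v\le2|F^\nr|_v .
\end{equation}
Moreover,
\begin{equation}\label{eq:hi}
|F^\hi|_u\le K^{-3}|F|_U .
\end{equation}
If $|F|_u<\infty$, then for $t\in[0,T]$,
\begin{equation}\label{eq:ibp}
\mi\int_0^tF\,\md s=G(t)-G(0)+\mi\int_0^t\big(F^\hi-(\cB+\cC)G\big)\,\md s .
\end{equation}
\end{lemma}

\begin{proof}
We have $k(\fm^*)=-k(\fm)$. So the involution $*$ preserves removability and changes the sign of $\Omega_{k(\fm)}$, and $G$ is even. The bounds \eqref{eq:S} are those of Lemma~\ref{lem:div}.

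If $k(\fm)=0$, then $\fm^*=\fm$, and so $F_\fm=0$ because $F$ is odd. Lemma~\ref{lem:three} therefore applies to every monomial of $F^\hi$. Each has at least three factors with index $|a|>N$. For these indices $u_a=K^{-1}U_a$, and $u_a\le U_a$ for all the others. This proves \eqref{eq:hi}.

To get \eqref{eq:ibp}, integrate \eqref{eq:ddt} on $[0,t]$, multiply by $F_\fm/\Omega_{k(\fm)}$, and sum over the removable monomials. All sums converge absolutely and uniformly in time, by \eqref{eq:S} and Lemma~\ref{lem:der}(iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Fix $\ell\in\Z$.

\step{(1) The recursion.} Define
\[
F_0=\cC y_\ell,\qquad G_n=\cS F_n,\qquad F_{n+1}=-(\cB+\cC)G_n\qquad(0\le n\le3r-2).
\]
The series $F_0\in\cH_2$ is odd. By Lemmas~\ref{lem:der} and~\ref{lem:ibp} and induction, $F_n\in\cH_{n+2}$ is odd and $G_n\in\cH_{n+2}$ is even. These lemmas apply because $n+2\le3r$ whenever $G_n$ is formed.

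\step{(2) Geometric decay.} Let $q=5\Lambda h=1920rh$. By \eqref{eq:small}, $q\le\eps^{3/25}\le\frac12$. We claim that for every envelope $v$, and all $n$ for which the series are defined,
\begin{equation}\label{eq:decay}
|F_n|_v\le h^5q^nv_\ell^2,\qquad |G_n|_v\le h^5q^nv_\ell^2 .
\end{equation}
To prove this, give more weight to the non-resonant terms:
\[
[G]:=|G^\res|_v+h^{-10}|G^\nr|_v\ \ge\ |G|_v .
\]
Parts (ii) and (iii) of Lemma~\ref{lem:der} give
\begin{align}
|F_{n+1}|_v&\le2\Lambda h^{11}|G_n|_v,\label{eq:F}\\
|F_{n+1}^\res|_v&\le\Lambda h^{21}|G_n^\res|_v+\Lambda h^{11}|G_n^\nr|_v=\Lambda h^{21}[G_n].\notag
\end{align}
Hence, by \eqref{eq:S},
\begin{equation}\label{eq:contract}
[G_{n+1}]\le h^{-20}|F_{n+1}^\res|_v+2h^{-10}|F_{n+1}|_v\le\Lambda h[G_n]+4\Lambda h|G_n|_v\le q\,[G_n].
\end{equation}

We estimate the first terms directly. By \eqref{eq:gen}, $|F_0|_v\le128h^{11}v_\ell^2$. By \eqref{eq:fourwave}, $F_0^\res=0$, so $|G_0|_v\le256h^{11}v_\ell^2$. This proves \eqref{eq:decay} for $n=0$. Since $G_0$ contains no $y$, we have $|F_1|_v\le2\Lambda h^{16}|G_0|_v$, and \eqref{eq:S} gives
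\[
[G_1]\le h^{-20}|F_1|_v\le512\Lambda h^7v_\ell^2\le h^5q\,v_\ell^2 .
\]
The bound on $G_n$ in \eqref{eq:decay} now follows from \eqref{eq:contract}. The bound on $F_n$ then follows from \eqref{eq:F}, as $2\Lambda h^{11}\le q$.

\step{(3) Summation.} We have $y_\ell(0)=0$ and $\dot y_\ell=\mi F_0$. Applying \eqref{eq:ibp} to $F_0,\dots,F_{3r-2}$ in turn, we get
\[
y_\ell(t)=\sum_{n=0}^{3r-2}\big(G_n(t)-G_n(0)\big)+\mi\int_0^t\Big(\sum_{n=0}^{3r-2}F_n^\hi+F_{3r-1}\Big)\,\md s .
\]
By \eqref{eq:hi}, by \eqref{eq:decay} with $v=U$, and since $U_\ell\le Ku_\ell$,
\[
|F_n^\hi|_u\le K^{-3}h^5q^nU_\ell^2\le K^{-1}h^5q^nu_\ell^2 .
\]
For the other terms we use \eqref{eq:decay} with $v=u$. As $\sum_nq^n\le2$, we obtain
\[
|y_\ell(t)|\le\big(4+2T_\eps K^{-1}+T_\eps\,q^{3r-1}\big)\,h^5u_\ell^2 .
\]
Now $T_\eps\le K$ by \eqref{eq:small}, and $T_\eps\le\eps^{-(r+1)/3}$ by \eqref{eq:param}. Since $r\ge17$,
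\[
T_\eps\,q^{3r-1}\le\eps^{\frac{9r-3}{25}-\frac{r+1}3}=\eps^{\frac{2(r-17)}{75}}\le1 .
\]
The factor in parentheses is thus at most $7$. \qed

\section{Proof of the main results}\label{sec:proof}

\subsection{Dynamics: proof of Theorem \ref{thm:main}}\label{sec:dyn}
If $z(t)$ solves \eqref{sp}, so does $\overline{z}(-t)$, where the conjugation acts on each Fourier coefficient. This conjugation preserves $\Theta_\eps$ and the norm, so it suffices to treat $t\ge0$.

Let $t_j=\min(j,T_\eps)$. We show by induction on the integer $j\ge0$ that the solution exists on $[0,t_j]$ and satisfies there
\[
|\zeta_a|\le u_a,\qquad |y_a|\le7h^5u_a^2\qquad(a\in\Z).
\]
This is true for $j=0$. If it is true for $j$, then by Lemma~\ref{lem:env},
\[
|\zeta_a(t_j)|^2=|\zeta_a(0)|^2+h^5y_a(t_j)\le\big(\tfrac14+7h^{10}\big)u_a^2\le\big(\tfrac34u_a\big)^2 .
\]
Lemma~\ref{lem:local} extends the solution to $[0,t_{j+1}]$, with $|\zeta_a|\le u_a$ and $|y_a|\le(7h^5+128h^{11})u_a^2\le u_a^2$. So \eqref{eq:boot} holds with $T=t_{j+1}$, and Proposition~\ref{prop:apriori} completes the induction.

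In the original variables, we have proved that on $[0,T_\eps]$
\begin{equation}\label{eq:pointwise}
\big||z_a(t)|^2-|z_a^{(0)}|^2\big|=\eta^2h^5|y_a(t)|\le7\eta^{13/4}u_a^2\qquad(a\in\Z).
\end{equation}
Since $\sum_aw_au_a\le4$, it follows that
\[
\sum_aw_a\big||z_a(t)|^2-|z_a^{(0)}|^2\big|^{1/2}\le11\eta^{13/8}=11h\,\eta^{3/2}\le\tfrac12\eta^{3/2}.
\]
Finally, $|z_a(t)|\le|z_a^{(0)}|+\big||z_a(t)|^2-|z_a^{(0)}|^2\big|^{1/2}$ gives $\|z(t)\|_\sigma\le\eta+\eta^{3/2}\le2\eta$. \qed

\subsection{Geometric aspects: proof of Proposition \ref{prop:geom}}
The set $\Theta_\eps$ is defined by finitely many strict inequalities between continuous functions of $(|z_a|)_{|a|\le L}$, and $L\le M$ because $6r\le\lambda$. \qed

\subsection{Measure estimates: proof of Proposition \ref{prop:meas}}
We follow \cite{BFG20,BCGW}.

\begin{lemma}\label{lem:twist}
For each $k\in\cM\setminus\{0\}$ there is an integer $b=b(k)\notin\supp k$ such that $|b|\le2|k|$ and $|A_b(k)|\ge\prod_{a\in\supp k}(a-b)^{-2}$.
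\end{lemma}

\begin{proof}
Write $\sum_ak_a(a-x)^{-2}=Q(x)\prod_{a\in\supp k}(a-x)^{-2}$. The polynomial $Q$ has integer coefficients and degree less than $2|k|$. It is nonzero because the left side has poles. Among the $4|k|+1$ integers of $[-2|k|,2|k|]$, some $b$ is neither a root of $Q$ nor in $\supp k$. Then $|Q(b)|\ge1$.
\end{proof}

For $k\in\cN_\eps$ and $b=b(k)$, we thus have $|b|\le12r\le L$ and $|A_b(k)|\ge(2L)^{-12r}$. Each $k\in\cN_\eps$ is a sum of $6r$ elements of $\{0\}\cup\{\pm e_a:|a|\le L\}$, so $\#\cN_\eps\le(5L)^{6r}$. Moreover,
\begin{equation}\label{eq:Lr}
L^r\le M^r\le\eps^{-(4+\theta)(1-\theta)/500}\le\eps^{-1/125}.
\end{equation}
Since $r=o(\lambda)$, the quantities $M$, $\langle b\rangle$, $w_b$ and $C^r$, for any constant $C$, are at most $\eps^{-o(1)}$, uniformly in $k$.

Let $B=\mathbb B_M(0,\eps)$, and let $D\le2M+1$ be the complex dimension of $\Pi_M\cG$. Fix $k\in\cN_\eps$, and let $B'=\{z\in B:z_b=0\}$, with its own Lebesgue measure. When the other coordinates are fixed, the inequality $|\omega_k^L(z)|\le10\eps^{5/2}$ confines $|z_b|^2$ to an interval of length $20\eps^{5/2}/|A_b(k)|$. By Fubini's theorem,
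\[
\meas\{z\in B:|\omega_k^L(z)|\le10\eps^{5/2}\}\le20\pi\,\eps^{5/2}(2L)^{12r}\meas(B').
\]
On the other hand, $B$ contains the product of $(1-1/D)B'$ with the disc $|z_b|<\eps/(2Dw_b)$. Hence
\[
\meas(B)\ge e^{-2}\pi\eps^2(2Dw_b)^{-2}\meas(B').
\]
Summing over $k$ and using \eqref{eq:Lr}, we bound the relative measure of $B\setminus\Theta_\eps$ by $\eps^{1/2-o(1)}L^{18r}\le\eps^{1/2-18/125-o(1)}$. This is less than $\eps^{1/6}$ for small $\eps$. \qed

\subsection{Probability estimates: proof of Proposition \ref{prop:proba}}
For a large integer $j$, let $E_j$ be the event that $\eps Y/\|Y\|_\sigma\notin\Theta_\eps$ for some $\eps\in[e^{-j},e^{1-j}]$. Let $r$ and $L$ be the parameters \eqref{eq:param} at $\eps=e^{-j}$. These parameters are nonincreasing functions of $\eps$ near $0$, and $\|Y\|_\sigma<9$. So on $E_j$ there are $k\in\cN_{e^{-j}}$ and an integer $L'\in[|b(k)|,L]$ such that
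\[
|\omega_k^{L'}(Y)|\le810\,e^{(1-j)/2}.
\]
Fix such a pair $(k,L')$, put $b=b(k)$, and condition on $(Y_a)_{a\ne b}$. The inequality confines $Y_b^2$ to an interval of length $Ce^{-j/2}(2L)^{12r}$, with $C$ absolute. It therefore confines $Y_b>0$ to an interval of length at most $C^{1/2}e^{-j/4}(2L)^{6r}$. The density of $Y_b$ is at most $\langle b\rangle^2w_b$, and there are at most $(L+1)(5L)^{6r}$ pairs. By \eqref{eq:Lr},
\[
\mathbb P(E_j)\le e^{-j/4+o(j)}L^{12r}\le e^{-j(1/4-12/125)+o(j)}\le e^{-j/7}
\]
for large $j$. The sum of these bounds over $j\ge\log\eps_0^{-1}$ is less than $\eps_0^{1/12}$ when $\eps_0$ is small. \qed

\appendix

\section{Proof of Lemma \ref{lem:weights}}\label{sec:app}
Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, with $f(x)/x$ nonincreasing on $(0,\infty)$. Then
\[
f(x+x')=x\,\frac{f(x+x')}{x+x'}+x'\,\frac{f(x+x')}{x+x'}\le f(x)+f(x')\qquad(x,x'>0),
\]
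and so $f(|a+b|)\le f(|a|)+f(|b|)$ for all $a,b\in\Z$.

We have $\kappa_a=e^{\sigma f_1(|a|)}$ and $w_a/\kappa_a=e^{\sigma f_2(|a|)}$, where $f_1(x)=(1-\theta)\min(x,N)^\theta$ and $f_2(x)=x^\theta-f_1(x)$. The function $f_1$ clearly has the two properties above. The function $f_2$ is continuous, and equals $\theta x^\theta$ on $[0,N]$ and $x^\theta-(1-\theta)N^\theta$ on $[N,\infty)$. In the interior of each piece, $0\le xf_2'(x)\le\theta x^\theta\le f_2(x)$. So $f_2$ has the two properties as well. \qed

\begin{thebibliography}{DGGS75}

\bibitem[BIT11]{BIT11} A.~V. Babin, A.~A. Ilyin, E.~S. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem[BG06]{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

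\bibitem[BC24]{BC24} J. Bernier, N. Camps, \emph{Long time stability for cubic nonlinear Schr\"odinger equations on non-rectangular flat tori}, arXiv:2402.04122.

\bibitem[BCGW]{BCGW} J. Bernier, N. Camps, B. Gr\'ebert, Z. Wang, \emph{Exponential stability of solutions to the Schr\"odinger--Poisson equation}, arXiv:2310.16476.

\bibitem[BFG20]{BFG20} J. Bernier, E. Faou, B. Gr\'ebert, \emph{Rational normal forms and stability of small solutions to nonlinear Schr\"odinger equations}, Ann. PDE 6 (2020); arXiv:1812.11414.

\bibitem[B+03]{B03} R.~N. Bhattacharya et al., \emph{Majorizing kernels and stochastic cascades with applications to incompressible Navier--Stokes equations}, Trans. Amer. Math. Soc. 355 (2003), 5003--5040.

\bibitem[BMP20]{BMP20} L. Biasco, J.~E. Massetti, M. Procesi, \emph{An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS}, Comm. Math. Phys. 375 (2020), 2089--2153.

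\bibitem[Bou00]{Bou00} J. Bourgain, \emph{On diffusion in high-dimensional Hamiltonian systems and PDE}, J. Anal. Math. 80 (2000), 1--35.

\bibitem[Bou04]{Bou04} J. Bourgain, \emph{Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations}, Ergodic Theory Dynam. Systems 24 (2004), 1331--1357.

\bibitem[DGGS75]{DGGS75} E. Diana, L. Galgani, A. Giorgilli, A. Scotti, \emph{On the direct construction of formal integrals of a Hamiltonian system near an equilibrium point}, Boll. Un. Mat. Ital. 11 (1975), 84--89.

\bibitem[FG10]{FG10} E. Faou, B. Gr\'ebert, \emph{Quasi invariant modified Sobolev norms for semi linear reversible PDEs}, Nonlinearity 23 (2010); arXiv:0908.3112.

\bibitem[FG13]{FG13} E. Faou, B. Gr\'ebert, \emph{A Nekhoroshev-type theorem for the nonlinear Schr\"odinger equation on the torus}, Anal. PDE 6 (2013), 1243--1262.

\bibitem[Gio88]{Gio88} A. Giorgilli, \emph{Rigorous results on the power expansions for the integrals of a Hamiltonian system near an elliptic equilibrium point}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 48 (1988), 423--439.

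\bibitem[GKO13]{GKO13} Z. Guo, S. Kwon, T. Oh, \emph{Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. 322 (2013), 19--48.

\bibitem[KP96]{KP96} S. Kuksin, J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143 (1996), 149--179.

\bibitem[LS97]{LS97} Y. Le Jan, A.-S. Sznitman, \emph{Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields 109 (1997), 343--366.

\bibitem[LX23]{LX23} J. Liu, D. Xiang, \emph{Exact global control of small divisors in rational normal form}, arXiv:2307.12652.

\bibitem[Tao01]{Tao01} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), 299--328.

\bibitem[YL26]{YL26} B. Yu, Y. Li, \emph{Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle}, arXiv:2610.29307.

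\end{thebibliography}

\end{document}
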